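\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\M{{\mathcal M}}
\def\L{{\mathcal L}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\O{{\mathcal O}}
\def\Id{{\mathrm{Id}}}
\def\eps{{\varepsilon}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Instability of the endemic equilibrium]{Instability of the endemic
equilibrium in SIS models with local and non-local dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be the Neumann Laplacian, a nonlocal dispersal operator, or the
generator of symmetric movement between patches. If the reproduction number
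exceeds one, the system
$$
S_t=d_S\M[S]-\frac{\beta SI}{S+I}+\gamma I,\qquad
I_t=d_I\M[I]+\frac{\beta SI}{S+I}-\gamma I
$$
has a unique endemic equilibrium. Allen, Bolker, Lou, and Nevai conjectured
that it is globally stable. We disprove this in all three settings. For the
Laplacian, every smooth bounded domain carries smooth rates
$\beta(x),\gamma(x)$ for which the equilibrium is unstable for all small $d_S$,
and rates for which there are time-periodic solutions. On the other hand, the
equilibrium is always locally stable if $1/2\le d_S/d_I\le5$.
\end{abstract}

\maketitle

\section{Introduction}

Whether an infection persists in a heterogeneous habitat depends on the local
rates of transmission and recovery and on how the hosts move. A basic model of
this interaction is the susceptible--infected--susceptible (SIS) system of
Allen, Bolker, Lou, and Nevai \cite{ABLN1,ABLN2}:
\begin{equation}\label{sis}
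\left\{
\begin{aligned}
S_t&=d_S\M[S]-\beta(x)\frac{SI}{S+I}+\gamma(x)I,\\
I_t&=d_I\M[I]+\beta(x)\frac{SI}{S+I}-\gamma(x)I
\end{aligned}
\right.\qquad\text{in }\Omega .
\end{equation}
Here $d_S,d_I>0$, and $\M$ is one of the following operators.
\begin{itemize}
\item[(L)] $\Omega\subset\R^n$, $n\ge1$, is a smooth bounded domain, and
$\M=\Delta$ with Neumann boundary conditions.
\item[(N)] $\Omega$ is as in (L), and
\begin{equation}\label{M}
\M[f](x)=\int_\Omega k(x,x')\,(f(x')-f(x))\,dx'
\end{equation}
with $k(x,x')=J(x-x')$, where $J\in C(\R^n)$ is even, $J\ge0$, $J(0)>0$, and
$\int J=1$.
\item[(P)] $\Omega$ is a finite set of at least two patches with counting
measure, and $\M$ is given by \eqref{M}, where $k\ge0$ is symmetric and the
graph $\{k>0\}$ is connected.
\end{itemize}
The rates $\beta,\gamma$ are positive and continuous on $\overline\Omega$, and
H\"older continuous in case (L). The total population is conserved, so we fix
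$N>0$ and take initial data in
$$
\O=\Big\{(S,I)\in C(\overline\Omega)^2\;\Big|\;S>0,\ I>0,\
\int_\Omega(S+I)=N\Big\}.
$$
Solutions are global and stay in $\O$. A steady state in $\O$ is called an
\emph{endemic equilibrium}. Its existence is decided by the reproduction number
$$
R_0=\sup_{f\ne0}\frac{\int_\Omega\beta f^2}{\int_\Omega(\gamma f^2-d_If\M[f])}.
$$
Namely, if $R_0>1$ there is exactly one endemic equilibrium, and otherwise there
is none. See \cite{ABLN2} for (L), \cite{ABLN1} for (P), and Yang, Li, and Ruan
\cite{YLR} for (N).

Allen et al.\ \cite{ABLN2} conjectured that the endemic equilibrium is globally
asymptotically stable whenever it exists, and the same question arises for (P)
and (N). Peng and Liu \cite{PL} confirmed the conjecture when $d_S=d_I$ and when
$\beta/\gamma$ is constant. The corresponding results for (P) and (N) are in
\cite{LP,YLR}. To our knowledge, which may not cover the latest preprints, even
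local stability has remained undecided in general.

Our main result is that the conjecture is false.

\begin{theorem}\label{thm1}
Let $m\ge1$ be an integer. In case {\rm(N)} assume that $J$ vanishes outside a
ball $B_r(0)$ with $\operatorname{diam}\Omega>(4m-1)r$. In case {\rm(P)} assume
that the graph has diameter at least $4m$. In case {\rm(L)} let $\Omega$ be
arbitrary.

Then for every $d_I>0$ there are a constant $\gamma>0$, a positive function
$\beta$, smooth in case {\rm(L)}, and distinct numbers
$\Lambda_1,\dots,\Lambda_m$ with positive real and imaginary parts, such that
$R_0$ has any prescribed value in $(1,\infty)$ and the linearization of
\eqref{sis} at the endemic equilibrium has eigenvalues
$$
\lambda_l=d_S\,(\Lambda_l+o(1))\quad\text{as }d_S\to0,\qquad l=1,\dots,m.
$$
In particular, there is $d_0>0$ such that for all $d_S\in(0,d_0)$ the endemic
equilibrium is unstable, with at least $2m$ eigenvalues in the open right
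half-plane.
\end{theorem}

Note that $\beta$, $\gamma$, and $d_I$ stay fixed as $d_S\to0$. This is the
limit used in \cite{ABLN1,ABLN2} to study control of the disease by restricting
the movement of susceptibles. In our examples the equilibrium does not describe
the typical long-time behavior in this limit.

\begin{theorem}\label{thm2}
Let $\beta,\gamma,d_0$ be those constructed for Theorem~$\ref{thm1}$, and let
$0<d_S<d_0$.

{\rm(a)} For a residual set of initial data in $\O$, the solution of
\eqref{sis} has no limit in $C(\overline\Omega)^2$ as $t\to\infty$.

{\rm(b)} In cases {\rm(L)} and {\rm(P)} there is $\theta\in(0,1)$ such that
\eqref{sis}, with $\beta$ replaced by $\theta\beta+2(1-\theta)\gamma$, has
$R_0>1$ and a nonstationary time-periodic solution in $\O$.
\end{theorem}

The local part of the conjecture does hold when the two dispersal rates are
comparable, with bounds that depend on none of the other data.

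\begin{theorem}\label{thm3}
Assume {\rm(L)}, {\rm(N)}, or {\rm(P)}, and let $\beta,\gamma$ be any rates with
$R_0>1$. If
$$
\tfrac12\le d_S/d_I\le5,
$$
then the endemic equilibrium is locally exponentially stable in $\O$.
\end{theorem}

By Theorem~\ref{thm1} some lower bound on $d_S/d_I$ is necessary here. An upper
bound is necessary too, at least in case (P).

\begin{theorem}\label{thm4}
There is an operator of type {\rm(P)} such that, for $d_I=1$ and every large
$d_S$, the endemic equilibrium is unstable for suitable positive $\beta,\gamma$
with $R_0>1$.
\end{theorem}

We do not prove the analogue of Theorem~\ref{thm4} for (L) or (N). We also leave
open the best constants in Theorem~\ref{thm3}, and whether the stability there
is global.

Parts of the method resemble the work of Coville, D\'avila, and Mart\'\i nez
\cite{CDM} on nonlocal KPP equations. They split the linearized operator into a
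multiplication, which carries the essential spectrum, and a compact part. Then
they force an eigenvalue beyond the essential spectrum by applying an iterate of
the kernel to one explicit test function, which goes back to \cite{HMMV}. We use
a similar splitting in case (N), as well as barrier and comparison arguments for KPP
equations. In \cite{CDM} the step from test function to eigenvalue is the
theorem of Edmunds, Potter, and Stuart \cite{EPS} on positive operators. The
eigenvalues we need are not real, so we use a holomorphic
counterpart, in the spirit of collectively compact approximation \cite{An}. Our
test function comes from a nonnegative source $\sigma$ such that
$(\Lambda-\M)^{-1}\sigma$ vanishes wherever $\sigma$ does. In wave theory,
sources with this vanishing property are called nonradiating \cite{DW}.

Section~\ref{sec2} reduces the linearized system to a fixed point problem and
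provides the spectral tool. Theorems~\ref{thm1}, \ref{thm2}, and \ref{thm3} are
proved in sections~\ref{sec3}, \ref{sec4}, and \ref{sec5}. The example for
Theorem~\ref{thm4} is built in an appendix.

\section{Some spectral preliminaries}\label{sec2}

Let $X=C(\overline\Omega)$ with the maximum norm, complexified when necessary,
and let $\langle f,g\rangle=\int_\Omega f\bar g$. In cases (N) and (P) we write
$\M=\L-j$, where $\L$ is the integral operator with kernel $k$ and $j=\L[1]>0$.
The operator $\L$ is compact on $X$ and bounded from $L^2$ to $X$.

Let $w\in X$ be positive; in case (L), let it be $C^2$ and satisfy the boundary
condition. Define
$$
\A_wf=-w\,(\M[wf]-f\M[w]),\qquad \E_w(f,g)=\langle\A_wf,g\rangle,\qquad\E=\E_1 .
$$
In case (L), $\E_w(f,g)=\int w^2\nabla f\cdot\nabla\bar g$. In the other cases
$$
\E_w(f,g)=\frac12\iint k(x,x')w(x)w(x')\,(f(x)-f(x'))\,
\overline{(g(x)-g(x'))}\,dx\,dx'.
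$$
We use three standard facts; see \cite{AMRT} for background on case (N).
\begin{itemize}
\item The Poincar\'e inequality: $\|f\|_2^2\le C\E(f,f)$ if $\int f=0$.
\item The Fredholm alternative: $\A_w\chi=f$ has a solution $\chi\in X$ if
$f\in X$ and $\int f=0$.
\item The maximum principle: if $V\in X$ and $\re V>0$, then $\A_w+V$ is
invertible and
\begin{equation}\label{mp}
\|(\A_w+V)^{-1}f\|_\infty\le\max\frac{|f|}{\re V}.
\end{equation}
If $V$ is real and $0\le f\not\equiv0$, then $(\A_w+V)^{-1}f>0$ on
$\overline\Omega$.
\end{itemize}

We recall from \cite{ABLN2} how the equilibrium reduces to a KPP equation. Put
$$
\eta=\frac{d_S}{d_I},\qquad p(u)=\frac{\eta u}{1-u+\eta u}\quad(0\le u\le1).
$$
At the endemic equilibrium $(S^*,I^*)$, the sum of the two equations shows that
$\kappa=d_SS^*+d_II^*$ is constant. The function $u=d_II^*/\kappa$ satisfies
$I^*/(S^*+I^*)=p(u)$ and
\begin{equation}\label{kpp}
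d_I\M[u]+u\,(\beta-\gamma-\beta p(u))=0,\qquad0<u<1 .
\end{equation}

\begin{lemma}\label{comp}
Let $u_1$ be a subsolution and $u_2$ a supersolution of \eqref{kpp}, both with
values in $(0,1]$ and as regular as $w$ above. Then $u_1\le u_2$.
\end{lemma}

\begin{proof}
The ratio $v=u_1/u_2$ satisfies
$d_I\A_{u_2}v\le-\beta u_1u_2\,(p(u_1)-p(u_2))$. Multiply by $(v-1)_+$ and
integrate. Since $\E_{u_2}(v,(v-1)_+)\ge0$ and $p$ is strictly increasing, we
obtain $v\le1$.
\end{proof}

From now on $p$ stands for $p(u(x))$. The linearization of \eqref{sis} at
$(S^*,I^*)$ is
$$
\G(\xi_1,\xi_2)=\big(d_S\M[\xi_1]-b\xi_1-a\xi_2,\
d_I\M[\xi_2]+b\xi_1+a\xi_2\big),
$$
where, by \eqref{kpp},
\begin{equation}\label{ab}
b=\beta p^2,\qquad
a=\beta(1-p)^2-\gamma=-d_I\frac{\M[u]}u-\beta p(1-p).
\end{equation}
We consider $\G$ on the invariant space
$Y=\{\xi\in X^2\mid\int(\xi_1+\xi_2)=0\}$, where it generates an analytic
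semigroup. Eigenfunctions in $X^2$ with nonzero eigenvalue automatically lie in
$Y$.

In the equation $\G\xi=\lambda\xi$ we substitute
$$
\lambda=d_S\Lambda,\qquad z=d_S\xi_1+d_I\xi_2,\qquad y=d_I\xi_2/u .
$$
Since $(1-p)/p=(1-u)/(\eta u)$, we have
$b\xi_1-\beta p(1-p)\xi_2=\beta p^2(z-y)/d_S$. Thus the second equation,
multiplied by $u$, and the sum of the two equations become
\begin{align}
\A_uy+\eta\Lambda u^2y+q\,(y-z)&=0,\qquad q:=\frac{\beta up^2}{d_S}>0,\label{ey}\\
(\Lambda-\M)z&=(1-\eta)\Lambda uy .\label{ez}
\end{align}

\begin{lemma}\label{spec}
For some $c>0$, the spectrum of $\G$ on $Y$ in $\{\re\lambda\ge-c\}$ consists of
finitely many eigenvalues of finite algebraic multiplicity. It does not contain
$0$.
\end{lemma}

\begin{proof}
In cases (L) and (P) the resolvent is compact. Testing $\G\xi=\lambda\xi$ with
$\xi$ gives
\begin{equation}\label{strip}
\re\lambda\le C,\qquad|\im\lambda|\le C,
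\end{equation}
with $C$ depending only on $\max\beta$ and $\max\gamma$. This proves the first
assertion in these cases.

In case (N), $\G$ is a compact perturbation of multiplication by the matrix
$$
\begin{pmatrix}-d_Sj-b&-a\\ b&-d_Ij+a\end{pmatrix}.
$$
By \eqref{ab}, $d_Ij-a=d_I\L[u]/u+\beta p(1-p)>0$. Hence the trace is negative
and the determinant $d_Sj(d_Ij-a)+d_Ijb$ is positive on $\overline\Omega$. So
the spectrum of the multiplication is a compact subset of $\{\re\lambda<0\}$,
and the analytic Fredholm theorem gives the assertion.

If $\Lambda=0$, then $z$ is constant by \eqref{ez}, and $y=z$ by \eqref{ey}.
Then $\xi$ is a multiple of $(S^*,I^*)$, and $\xi\in Y$ forces $\xi=0$.
\end{proof}

By the principle of linearized stability \cite[section 5.1]{He}, the equilibrium
is therefore unstable in $\O$ if $\G$ has an eigenvalue with $\re\lambda>0$. It
is exponentially stable if there is no eigenvalue with $\re\lambda\ge0$.

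For $\re\Lambda>0$ define bounded operators on $X$ by
\begin{equation}\label{T}
\begin{aligned}
K(\Lambda)z&=(\A_u+\eta\Lambda u^2+q)^{-1}(qz),\\
T(\Lambda)z&=(1-\eta)\Lambda(\Lambda-\M)^{-1}\big(uK(\Lambda)z\big).
\end{aligned}
\end{equation}
They are holomorphic in $\Lambda$, and $d_S\Lambda$ is an eigenvalue of $\G$ if
and only if $T(\Lambda)$ has a nonzero fixed point. By \eqref{mp},
\begin{equation}\label{K1}
\|K(\Lambda)\|\le1 ,
\end{equation}
however large $q$ is. The next result turns an approximate fixed point into a
true one at a nearby value of $\Lambda$.

\begin{proposition}\label{tool}
Let $D\subset\C$ be open and connected, and let $T_i=B_i+C_i$, $i\ge1$, where
$B_i,C_i$ are holomorphic on $D$ with values in the bounded operators on $X$.
Suppose that for each compact $D'\subset D$,
\begin{equation}\label{cc}
\sup_{i,\ \Lambda\in D'}\|B_i(\Lambda)\|<1,\qquad
\{C_i(\Lambda)z\mid i\ge1,\ \Lambda\in D',\ \|z\|\le1\}\text{ is precompact}.
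\end{equation}
Suppose also that there are $\Lambda_*,\Lambda_0\in D$ and $z_0\ne0$ with
$$
\sup_i\|T_i(\Lambda_*)\|<1,\qquad T_i(\Lambda_0)z_0\to z_0 .
$$
Then any given neighborhood of $\Lambda_0$ contains, for all large $i$, a point
$\Lambda$ at which $T_i(\Lambda)$ has a nonzero fixed point.
\end{proposition}

\begin{proof}
Write $\Id-T_i=(\Id-Q_i)(\Id-B_i)$ with $Q_i=C_i(\Id-B_i)^{-1}$. The operators
$\Id-B_i$ and their inverses are locally uniformly bounded, and the $Q_i$ have
the compactness property in \eqref{cc}.

Suppose the conclusion fails. By the Fredholm alternative, along a subsequence
$\Id-Q_i$ is invertible on a fixed closed disc $D_0\subset D$ centered at
$\Lambda_0$. We now use Cauchy's estimates, the Arzel\`a--Ascoli theorem, and the
separability of $X$. Along a further subsequence,
$Q_i(\Lambda)z\to Q(\Lambda)z$ for every $z$, locally uniformly in $\Lambda$.
The limit $Q$ is holomorphic and its values are compact operators.

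We have $\|(\Id-Q_i(\Lambda_*))z\|\ge c\|z\|$ with $c>0$ independent of $i$, so
$\Id-Q(\Lambda_*)$ is injective. By the analytic Fredholm theorem, $\Id-Q$ is
invertible outside a discrete subset of $D$. Choose a circle $\Gamma\subset D_0$
centered at $\Lambda_0$ that avoids this subset.

The inverses $(\Id-Q_i)^{-1}$ are uniformly bounded on $\Gamma$. Otherwise,
along a subsequence, there would be $\zeta_i\to\zeta$ in $\Gamma$ and unit
vectors $z_i$ with $z_i-Q_i(\zeta_i)z_i\to0$. By compactness a subsequence of
the $z_i$ would converge to a unit vector $z$, and $z=Q(\zeta)z$, which is
impossible.

By the maximum modulus principle, $(\Id-Q_i(\Lambda_0))^{-1}$ is uniformly
bounded, and so is $(\Id-T_i(\Lambda_0))^{-1}$. This contradicts
$T_i(\Lambda_0)z_0\to z_0\ne0$.
\end{proof}

\section{Existence of unstable equilibria}\label{sec3}

The coefficients and the test function both come from the following lemma, which
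we prove at the end of the section.

\begin{lemma}\label{source}
Under the assumptions of Theorem~$\ref{thm1}$ there are distinct
$\Lambda_1,\dots,\Lambda_m$ with positive real and imaginary parts, and
$\sigma\in X$ with $0\le\sigma\le\frac12$ and $\sigma\not\equiv0$, such that
$\{\sigma=0\}$ has nonempty interior in $\Omega$ and
$$
\varphi_l:=(\Lambda_l-\M)^{-1}\sigma\quad\text{vanishes on }\{\sigma=0\},
\qquad l=1,\dots,m.
$$
In case {\rm(L)} one can take $\sigma\in C_c^\infty(\Omega)$.
\end{lemma}

\noindent{\it Proof of Theorem}~\ref{thm1}.
Choose a smooth function $h\ge0$ with $h\not\equiv0$ and $h\sigma\equiv0$. Set
$u_0=1-\sigma$, and choose a constant $\gamma$ and define $\beta$ by
\begin{equation}\label{coef}
\gamma>d_I\max\frac{|\M[u_0]|}{u_0},\qquad
\beta=\gamma-d_I\frac{\M[u_0]}{u_0}+h .
\end{equation}
Then $\beta>h\ge0$, and for every $v$,
\begin{equation}\label{gs}
u_0\big(d_I\M[u_0v]+(\beta-\gamma)u_0v\big)=-d_I\A_{u_0}v+hu_0^2v .
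\end{equation}
Multiplying by $v$ and integrating, we see that $R_0$ would equal $1$ for $h=0$.
Taking $v=1$ we see that $R_0>1$ for our $h$. If $h$ is replaced by $sh$, then
$R_0$ is continuous in $s\ge0$ and tends to infinity with $s$. So we may fix $h$
such that $R_0$ has the prescribed value.

We now let $\eta=d_S/d_I\in(0,1)$ tend to $0$. Constants $c,C>0$ will not depend
on $\eta$. Let $u$ be the solution of \eqref{kpp}, and write $K_\eta,T_\eta$ for
the operators \eqref{T}.

\begin{claim}\label{cl1}
For small $\eta$ we have $(1-C\sqrt\eta)\,u_0\le u\le u_0$.
\end{claim}

\begin{proof}
By \eqref{gs}, the left side of \eqref{kpp} evaluated at $u_0$ equals
$u_0(h-\beta p(u_0))$. Where $\sigma>0$ we have $h=0$. Where $\sigma=0$ we have
$p(u_0)=1$ and $h<\beta$. So $u_0$ is a supersolution.

Let $h_0=\int hu_0^2/\int u_0^2>0$, and let $\chi$ solve
$d_I\A_{u_0}\chi=u_0^2(h-h_0)$. Subtracting a constant, we may assume
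$\chi\le0$. Put
$$
\tau=\big(\eta\max\beta/h_0\big)^{1/2},\qquad u_1=(1-\tau)(1+\tau\chi)u_0 .
$$
For small $\eta$ we have $\tau\le1+\tau\chi\le1$ and $0<u_1\le1-\tau$, and hence
$p(u_1)\le\eta/\tau$. By \eqref{gs}, the left side of \eqref{kpp} evaluated at
$u_1$ equals $(1-\tau)u_0$ times
$$
\tau(h_0-h)+(1+\tau\chi)(h-\beta p(u_1))\ \ge\ \tau h_0-\beta\eta/\tau\ \ge\ 0 .
$$
So $u_1$ is a subsolution, and Lemma~\ref{comp} gives $u_1\le u\le u_0$.
\end{proof}

Fix $l$, write $\Lambda_0=\Lambda_l$, and define the test function
$$
z_0=\Lambda_0(\Lambda_0-\M)^{-1}u_0=1-\Lambda_0\varphi_l .
$$
It equals $1$ on $\{\sigma=0\}$. In particular $z_0\ne0$.

\begin{claim}\label{cl2}
$T_\eta(\Lambda_0)z_0\to z_0$ in $X$ as $\eta\to0$.
\end{claim}

\begin{proof}
The function $z_0$ is a uniform limit of functions $z\in X$ that equal $1$
outside a compact subset of $\{\sigma>0\}$. By \eqref{K1} the operators
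$T_\eta(\Lambda_0)$ are uniformly bounded. It therefore suffices to show that
$T_\eta(\Lambda_0)z\to z_0$ for each such $z$.

The function $w=K_\eta(\Lambda_0)z-1$ is bounded in $X$ and solves
\begin{equation}\label{w}
(\A_u+\eta\Lambda_0u^2+q)w=f,\qquad f:=q(z-1)-\eta\Lambda_0u^2 .
\end{equation}
Claim~\ref{cl1} gives $1-u\ge\sigma$. On the support of $z-1$ we thus have
$p\le C\eta$ and $q\le C\eta$. Hence $\|f\|_\infty\le C\eta$.

Next we bound $q$ from below on a set of definite measure. Multiplying
\eqref{kpp} by $u_0$ and using \eqref{gs} and the symmetry of $\M$, we find
$$
\int_\Omega uu_0\,\beta p=\int_\Omega uu_0\,h\ge c .
$$
Since $0\le p\le1$, it follows that $p\ge c$ on a set $\Omega_\eta$ of measure at
least $c$, for a smaller $c$. On that set $q\ge c/\eta\ge1$ if $\eta$ is small.
The Poincar\'e inequality and the lower bound on $u$ now give
$$
\|w\|_2^2\le C\Big(\E(w,w)+\int_{\Omega_\eta}|w|^2\Big)
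\le C\Big(\E_u(w,w)+\int_\Omega q|w|^2\Big)\le C\re\langle f,w\rangle .
$$
Therefore $\|w\|_2\le C\eta$.

In case (L), it follows that $u(1+w)\to u_0$ in $L^s$ for all finite $s$, and
$(\Lambda_0-\Delta)^{-1}$ is bounded from $L^s$ to $X$ for $s>n$. In cases (N)
and (P), equation \eqref{w} reads
$$
(u\L[u]+\eta\Lambda_0u^2+q)\,w=u\L[uw]+f .
$$
The right side tends to $0$ uniformly, and the coefficient of $w$ has real part
at least $c$. So $u(1+w)\to u_0$ in $X$. In all cases
$$
T_\eta(\Lambda_0)z=(1-\eta)\Lambda_0(\Lambda_0-\M)^{-1}\big(u(1+w)\big)\to z_0.
\qedhere
$$
\end{proof}

We apply Proposition~\ref{tool} with $D=\{\re\Lambda>0\}$, along an arbitrary
sequence $\eta_i\to0$. In cases (L) and (P), condition \eqref{cc} holds with
$B_i=0$, by \eqref{K1} and the compactness of $(\Lambda-\M)^{-1}$. In case (N) we
insert
$$
(\Lambda-\M)^{-1}=\frac1{\Lambda+j}+\frac1{\Lambda+j}\,\L\,(\Lambda-\M)^{-1}
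$$
in \eqref{T}. The first term gives an operator $B_i(\Lambda)$ of norm at most
$|\Lambda|/|\Lambda+\min j|<1$. The second gives operators $C_i$ that satisfy
\eqref{cc}, because $\L$ is compact.

At $\Lambda_*=1$, we obtain from \eqref{K1}, Claim~\ref{cl1}, and the maximum
principle that
$$
\|T_\eta(1)\|\le\max\,(1-\M)^{-1}u_0=1-\min\,(1-\M)^{-1}\sigma<1 .
$$
The remaining hypothesis is Claim~\ref{cl2}. We conclude that $T_\eta(\Lambda)$
has a nonzero fixed point for some $\Lambda=\Lambda_l+o(1)$, so that $d_S\Lambda$
is an eigenvalue of $\G$. For small $d_S$ these $m$ eigenvalues and their complex
conjugates are distinct and have positive real parts.
\qed

\begin{proof}[Proof of Lemma~$\ref{source}$]
The bound $\sigma\le\frac12$ can be arranged at the end by multiplying by a small
constant.

\emph{Cases {\rm(N)} and {\rm(P)}.} Let $\ell=4m-1$, fix $\rho>\max j$, and put
$P=\rho+\M=\L+(\rho-j)$. This operator satisfies $Pf\ge cf$ for $f\ge0$. By the
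assumption on the diameter, there is $\psi\in X$ with $0\le\psi\not\equiv0$ such
that $P^\ell\psi$ vanishes on a nonempty open set. Define
$$
\sigma=P^\ell\psi+R^\ell\psi,\qquad
\zeta_l=Re^{i\pi(2l-1)/\ell},\qquad\Lambda_l=\zeta_l-\rho .
$$
For $1\le l\le m$ the argument of $\zeta_l$ lies in $(0,\pi/2)$. So $\Lambda_l$
has positive real and imaginary parts if $R$ is large. Since
$\Lambda_l-\M=\zeta_l-P$ and $\zeta_l^\ell=-R^\ell$, we have
$$
\varphi_l=-\sum_{s=0}^{\ell-1}\zeta_l^{\,\ell-1-s}P^s\psi .
$$
Finally $0\le P^s\psi\le CP^\ell\psi$ for $s<\ell$, so $|\varphi_l|\le C\sigma$,
and $\sigma$ has the same zeros as $P^\ell\psi$.

\emph{Case {\rm(L)}.} We work first in $\R^n$. Let $\mu=e^{i\pi/6}$ and
$\Lambda=\mu^2$, and let $\Phi(r)$ be the mean of $e^{\mu x_1}$ over the sphere
$|x|=r$. By Laplace's method,
$$
\Phi(r)=c_n(\mu r)^{-(n-1)/2}e^{\mu r}(1+o(1))\quad\text{as }r\to\infty,
\qquad c_n>0.
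$$
Thus a continuous argument of $\Phi(r)$ tends to infinity, and we can fix $r>0$
with $\Phi(r)$ real and negative. Let $\nu$ be the sum of $|\Phi(r)|\delta_0$ and
the uniform probability measure on $\partial B_r$.

If $\Delta f=\Lambda f$ near $\overline{B_r(x)}$, then the spherical means of $f$
about $x$ form a regular radial solution of the same equation. So the mean over
$\partial B_r(x)$ is $\Phi(r)f(x)$, that is, $f*\nu(x)=0$. Apply this to a
fundamental solution $f$ of $\Lambda-\Delta$. It shows that
$\nu=(\Lambda-\Delta)g$, where the distribution $g=f*\nu$ is supported in
$\overline{B_r}$.

Let $\nu_l$ be the image of $\nu$ under $x\mapsto x/l$. By scaling,
$\nu_l=(l^2\Lambda-\Delta)g_l$ with $g_l$ supported in $\overline{B_{r/l}}$. Put
$R=\sum_{l=1}^mr/l$, take $\psi\in C^\infty(\R^n)$ positive in $B_R$ and zero
elsewhere, and set
$$
\sigma=\nu_1*\dots*\nu_m*\psi .
$$
The support of the positive measure $\nu_1*\dots*\nu_m$ lies in $\overline{B_R}$
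and contains $0$ and $\partial B_R$. Hence $\{\sigma>0\}=B_{2R}$. Replacing the
factor $\nu_l$ by $g_l$ gives a smooth function $\varphi_l$ that vanishes outside
$B_{2R}$ and satisfies $(l^2\Lambda-\Delta)\varphi_l=\sigma$.

Now shrink and translate, so that the closed ball lies in $\Omega$. This
multiplies the numbers $l^2\Lambda$ by a common positive factor. The functions
$\varphi_l$ satisfy the Neumann condition because they vanish near
$\partial\Omega$.
\end{proof}

\begin{remark}
For five patches in a row, with $k=1$ between neighbors, take $m=1$, $\rho=3$,
$R=8$, and $\psi=(1,0,0,0,0)$. The construction gives
$\sigma=\frac1{1050}(525,9,4,1,0)$ and $\Lambda_1=1+4\sqrt3\,i$. The rates are
then given by \eqref{coef}, with $h$ positive on the fifth patch only.
\end{remark}

\section{Persistent oscillations}\label{sec4}

\begin{proof}[Proof of Theorem~$\ref{thm2}${\rm(a)}]
The limit of a convergent solution is a nonnegative steady state of total mass
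$N$. By the maximum principle it is either $(S^*,I^*)$ or $(N/|\Omega|,0)$. The
second limit cannot occur. Indeed, \eqref{sis} and \eqref{kpp} give
$$
\frac d{dt}\int_\Omega uI=\int_\Omega\beta uI\Big(p-\frac I{S+I}\Big),
$$
and this would be positive for large $t$. It remains to show that the set of data
attracted to $(S^*,I^*)$ is meager.

Let $\Psi:\O\to\O$ be the time-one map, which is $C^1$. By Lemma~\ref{spec} and
Theorem~\ref{thm1}, $Y=Y^+\oplus Y^-$, where $Y^+\ne\{0\}$ is the spectral
subspace of $\G$ for $\re\lambda>0$ and $Y^-$ is the complementary one. In
suitable equivalent norms,
$$
\|e^{\G}\xi^+\|\ge a_+\|\xi^+\|,\qquad\|e^{\G}\xi^-\|\le a_-\|\xi^-\|,
\qquad a_+>a_->1 .
$$
Let $W$ be the closed set of points whose forward orbit under $\Psi$ stays in a
small closed ball about $(S^*,I^*)$. The difference $\xi$ of any two points of
$W$ lies in the closed cone
\begin{equation}\label{cone}
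\|\xi^+\|\le\|\xi^-\| .
\end{equation}
Indeed, $D\Psi$ is close to $e^{\G}$ on the ball, so the opposite inequality
would persist under iteration, and $\|\xi^+\|$ would grow geometrically.

The data attracted to $(S^*,I^*)$ lie in the union of the closed sets
$\Psi^{-s}(W)$, $s=1,2,\dots$. If one of these had an interior point, the range
of $D\Psi^s$ at that point would lie in the cone \eqref{cone}. So it is enough to
check that this range is dense in $Y$.

In cases (N) and (P), $D\Psi^s$ is invertible, because $\M$ is bounded. In case
(L), take a pair of measures that annihilates the range, and solve the adjoint of
the linearized system backward from this datum at time $s$. At time $0$ the
solution annihilates $Y$, so it equals a constant pair $(c,c)$. This constant
pair itself solves the adjoint system. The principal part of that system is
self-adjoint and its zero order coefficients are bounded, so two solutions that
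agree at time $0$ agree on $[0,s)$, by backward uniqueness \cite{LM}. Hence the
datum is $(c,c)\,dx$, which vanishes on $Y$.
\end{proof}

For part (b) we use the following form of the Hopf bifurcation theorem. It allows
multiple and resonant eigenvalues.

\begin{theorem}[Chow, Mallet-Paret, and Yorke \cite{CMY}]\label{hopf}
Let $F(\xi,\theta)$ be a $C^2$ family of vector fields near $(0,\theta_*)$ in a
finite-dimensional space, with $F(0,\theta)=0$, and let
$A(\theta)=D_\xi F(0,\theta)$. Suppose that $A(\theta_*)$ is invertible, that
$A(\theta)$ has no imaginary eigenvalue for $\theta\ne\theta_*$ near $\theta_*$,
and that the number of eigenvalues with positive real part, counted with
multiplicity, is different on the two sides of $\theta_*$. Then every
neighborhood of $(0,\theta_*)$ contains a nonconstant periodic orbit of
$\xi'=F(\xi,\theta)$.
\end{theorem}

\begin{proof}[Proof of Theorem~$\ref{thm2}${\rm(b)}]
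Let $\beta_\theta=\theta\beta+2(1-\theta)\gamma$, $0\le\theta\le1$. By
\eqref{coef},
$$
\int_\Omega u_0\big(d_I\M[u_0]+(\beta_\theta-\gamma)u_0\big)
=\int_\Omega\Big(\theta h+(1-\theta)\Big(\gamma+d_I\frac{\M[u_0]}{u_0}\Big)\Big)
u_0^2>0 .
$$
Thus $R_0>1$ for all $\theta$ in an open interval containing $[0,1]$.

The derivative of the left side of \eqref{kpp} in the direction $uy$ is
$-u^{-1}(d_I\A_u+\beta_\theta u^3p'(u))y$, and this operator is invertible. By
the implicit function theorem and uniqueness, the endemic equilibrium is analytic
in $\theta$. So the linearizations $\G_\theta$ on $Y$ form an analytic family with
compact resolvent.

At $\theta=0$ we have $S^*=I^*$ constant and $b=-a=\gamma/2$. Then $\G_0$ is
symmetric in $L^2$, and
$$
\langle\G_0\xi,\xi\rangle=-d_S\E(\xi_1,\xi_1)-d_I\E(\xi_2,\xi_2)
-\frac\gamma2\|\xi_1-\xi_2\|_2^2<0\qquad\text{for }0\ne\xi\in Y .
$$
Hence all eigenvalues of $\G_0$ are negative.

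Let $Z$ be the set of $\theta$ for which some number $\lambda$ and its negative
are both eigenvalues of $\G_\theta$. Since $\G_\theta$ is real, $Z$ contains every
$\theta$ for which there is an imaginary eigenvalue. We show that $Z$ has no
accumulation point. By \eqref{strip}, any such $\lambda$ satisfies
$|\lambda|\le2C$. Near a given parameter value, choose a circle about $0$ of
radius larger than $2C$ that avoids the spectrum, and let
$\lambda_1(\theta),\dots,\lambda_s(\theta)$ be the eigenvalues inside it. There
$Z$ is the zero set of the analytic function
$\prod_{l,l'}(\lambda_l+\lambda_{l'})$. Consequently the set of accumulation
points of $Z$ is open and closed in the parameter interval. It is empty, because
$0\notin Z$.

The number of eigenvalues with positive real part is locally constant outside
$Z$. It is zero near $\theta=0$ and positive near $\theta=1$. So it jumps at some
isolated point $\theta_*\in Z\cap(0,1)$. By Lemma~\ref{spec}, $\G_{\theta_*}$ is
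invertible.

Translate the equilibrium to the origin of $Y$. The resulting equation is
semilinear, and its nonlinearity is smooth in $(\xi,\theta)$ near
$(0,\theta_*)$. The center manifold theorem with parameters \cite{VI} gives a
finite-dimensional locally invariant manifold carrying a $C^2$ vector field. The
eigenvalues of this field at the origin are those of $\G_\theta$ that tend to the
imaginary axis as $\theta\to\theta_*$. Theorem~\ref{hopf} now gives nonconstant
periodic solutions arbitrarily close to the equilibrium, and these lie in $\O$.
\end{proof}

\section{\boldmath Stability when $d_S$ and $d_I$ are comparable}\label{sec5}

In this section $\beta$ and $\gamma$ are arbitrary rates with $R_0>1$.

\begin{proof}[Proof of Theorem~$\ref{thm3}$]
By Lemma~\ref{spec} we must exclude nonzero solutions of \eqref{ey}--\eqref{ez}
with $\re\Lambda\ge0$ and $\Lambda\ne0$. Suppose there is one, and put
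$\eps=1-\eta$. Testing \eqref{ey} with $y$ shows that $z=0$ implies $y=0$. So
$z\ne0$. Since $\Lambda-\M$ is injective, \eqref{ez} then gives $\eps\ne0$ and
$y\ne0$. Normalize $\|uy\|_2=1$ and write
$$
\Lambda=|\Lambda|e^{2i\vartheta},\quad|\vartheta|\le\frac\pi4,\qquad
c=\cos\vartheta,\qquad A=\|z\|_2>0,\qquad B=\frac{\E(z,z)}{|\Lambda|}.
$$
Testing \eqref{ez} with $z$ gives
\begin{equation}\label{s1}
\eps\langle uy,z\rangle=A^2+Be^{-2i\vartheta}.
\end{equation}
Testing \eqref{ey} with $y-z$ gives
$$
\E_u(y,y)-\E_u(y,z)+\eta\Lambda\big(1-\langle uy,uz\rangle\big)
+\int_\Omega q|y-z|^2=0 .
$$
Multiply this by $e^{-i\vartheta}/|\Lambda|$ and take real parts. Since $u<1$,
$$
c\,\E_u(y,y)-|\E_u(y,z)|\ge-\frac{\E_u(z,z)}{4c}\ge-\frac{\E(z,z)}{4c},
$$
and therefore
$$
c\le\frac B{4\eta c}+\re\big(e^{i\vartheta}\langle uy,uz\rangle\big).
$$
Because $\max|u-\frac12|<\frac12$, we have
$|\langle uy,uz\rangle-\frac12\langle uy,z\rangle|<A/2$. By \eqref{s1},
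$\re(e^{i\vartheta}\langle uy,z\rangle)=c(A^2+B)/\eps$. Dividing by $c$ and using
$c^2\ge\frac12$, we arrive at
\begin{equation}\label{s2}
1<\frac B{2\eta}+\frac{A^2+B}{2\eps}+\frac A{\sqrt2}.
\end{equation}

If $1<\eta\le5$, the total coefficient of $B$ in \eqref{s2} is negative. The
right side is then at most
$$
\frac A{\sqrt2}-\frac{A^2}{2(\eta-1)}\le\frac{\eta-1}4\le1 .
$$
If $\frac12\le\eta<1$, then $0<\eps\le\frac12$. Since $\cos2\vartheta\ge0$,
identity \eqref{s1} gives $A^4+B^2\le\eps^2A^2$. Hence $A\le\eps$ and
$B\le\eps^2/2$, and the right side of \eqref{s2} is at most
$$
\frac{\eps^2}{4\eta}+\frac{3\eps}4+\frac\eps{\sqrt2}
\le\frac18+\frac38+\frac1{2\sqrt2}<1 .
$$
Both cases contradict \eqref{s2}.
\end{proof}

\section*{Appendix}

Here we prove Theorem~\ref{thm4}. We take $d_I=1$ and $d_S=\eta$, and we allow
patches of sizes $m_x>0$:
$$
\M[f](x)=\frac1{m_x}\sum_{x'}k(x,x')(f(x')-f(x)),\qquad\int f=\sum_xm_xf(x).
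$$
An example with rational sizes yields one of type (P). To see this, multiply $m$
and $k$ by a common integer, so that the $m_x$ are integers. Replace $x$ by $m_x$
unit patches, and join each copy of $x$ to each copy of $x'$ with rate
$k(x,x')/(m_xm_{x'})$. On functions that are constant on the copies of each
patch, the new operator acts as the old one.

\emph{Reduction to a scalar equation.} Suppose the network is connected. Let $I$
and $c$ be positive functions on it with
\begin{equation}\label{A1}
c>\hat p\,g,\qquad\text{where }\hat p=\frac I{1+I},\quad g=-\frac{\M[I]}I .
\tag{A.1}
\end{equation}
Set
$$
S=1-\frac I\eta,\qquad\beta=\frac c{\hat p(1-\hat p)},\qquad
\gamma=\frac{\beta S}{S+I}-g .
$$
As $\eta\to\infty$ we have $\gamma\to c/\hat p-g>0$. So for large $\eta$ the rates
are positive and $(S,I)$ is a positive steady state, with $u=I/\eta$. A multiple
of it is an endemic equilibrium, and in particular $R_0>1$.

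Multiply \eqref{ey} by $\eta^2$, and note that $\eta\Lambda=\lambda$ and
$\eta^2q\to cI^2$. Also, $\Lambda(\Lambda-\M)^{-1}$ tends to the averaging operator
as $\Lambda\to0$. Hence $T(\lambda/\eta)$ converges, locally uniformly in
$\{\re\lambda>0\}$, to an operator of rank one, and
$$
\det(\Id-T(\lambda/\eta))\to\frac{F(\lambda)}{\sum_xm_x},\qquad
F(\lambda):=\int(1+Iy),
$$
where $y$ solves $(\A_I+\lambda I^2+cI^2)y=cI^2$.

We have $F>0$ on $(0,\infty)$. By Hurwitz's theorem it therefore suffices to find
$m,k,I,c$ such that \eqref{A1} holds and $F$ has a zero with $\re\lambda>0$. Both
properties survive small changes of $m$ and $k$. So we may use irrational sizes
and a disconnected network. The function $F$ is then the sum of the contributions
of the components.

\emph{Two chains.} Each component will be a chain $x=1,\dots,n$. With
$w_x=m_xI_x$ and parameters $r>0$ and $0<\eps<1$, we require
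$$
k(x-1,x)=\frac{rw_x}{I_{x-1}},\qquad
\frac{w_{x+1}I_{x+1}}{w_xI_x}=\eps,\qquad c=(r,\eps,\dots,\eps).
$$
The equation for $y$ becomes
$$
(\lambda+c_x)y_x+r(y_x-y_{x-1})+r\eps(y_x-y_{x+1})=c_x ,
$$
where differences involving a missing neighbor are omitted. Thus
$y_x\to(1+\lambda/r)^{-x}$ as $\eps\to0$, locally uniformly in
$\{\re\lambda\ge0\}$.

For the first chain take $n=3$, $r=\pi$, $m_x=\eps^{-3x}$, and
$I_x=\delta\eps^{2x}$. Neither $k$, $g$, nor $y$ depends on $\delta>0$. The
contribution $F_1$ of this chain is holomorphic near $\{\re\lambda\ge0\}$, and
$$
\im F_1(2\pi i)=\delta\eps^{-3}\big(\im(1+2i)^{-3}+o(1)\big)
=\delta\eps^{-3}\Big(\frac2{125}+o(1)\Big)\quad\text{as }\eps\to0 .
$$
Fix $\eps$ so that this is positive. Then fix $\delta$ so small that \eqref{A1}
holds.

For the second chain take $r=n$, $m_x=\eps^{n+1-x}$, and $w_x=\alpha/n$, with a
new $\eps$ and a parameter $\alpha>0$. Then $g_1=n(1-\eps)$ and $g_x\le0$ for
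$x>1$, so \eqref{A1} holds. As $\eps\to0$, the contribution of this chain tends to
$$
\frac\alpha n\sum_{x=1}^n\Big(1+\frac\lambda n\Big)^{-x}
=\alpha\,\frac{1-(1+\lambda/n)^{-n}}\lambda ,
$$
and this tends to $\alpha(1-e^{-\lambda})/\lambda$ as $n\to\infty$.

By Hurwitz's theorem once more, it remains to solve
$1-e^{-\lambda}=-\lambda F_1(\lambda)/\alpha$ in the right half-plane for some
$\alpha$. For large $\alpha$ the implicit function theorem gives the root
$$
\lambda=2\pi i-\frac{2\pi i\,F_1(2\pi i)}\alpha+O(\alpha^{-2}).
$$
Its real part is $2\pi\im F_1(2\pi i)/\alpha+O(\alpha^{-2})$, which is positive.
\qed

\end{document}
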